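\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof that few directions give few unit distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Currier and Solymosi proved that $O(n^{1/3})$ directions can account for only $o(n^{4/3})$ of the unit distances among $n$ points in the plane. We give a short proof that needs no number theory and no structure theorem from additive combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in the plane. In 1946, Erd\H{o}s \cite{ERD} asked how many pairs of points of $P$ can be at distance one. His conjectured bound $n^{1+o(1)}$ was disproved in 2026 by a construction of OpenAI; see \cite{ALON,SAW}. The classical upper bound is $O(n^{4/3})$, proved by Spencer, Szemer\'edi and Trotter \cite{SST}.

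One can also fix a set $D$ of unit vectors and count only the pairs $(p,q)\in P\times P$ with $q-p\in D$. Schwartz, Solymosi and de Zeeuw \cite{SSD} and Schwartz \cite{SCH} obtained nearly linear bounds under arithmetic assumptions on $D$. The subject of this note is the following theorem, in which only the size of $D$ is restricted.

\begin{theorem}[Currier--Solymosi \cite{CS}]\label{mainthm}
If $P$ is a set of $n$ points in the plane and $D$ is a set of $O(n^{1/3})$ unit vectors, then the number of pairs $(p,q)\in P\times P$ with $q-p\in D$ is $o(n^{4/3})$.
\end{theorem}

The proof in \cite{CS} counts self-crossing paths in the cells of a polynomial partition. It then applies three deep results: the Balog--Szemer\'edi--Gowers theorem, the Freiman--Ruzsa theorem, and Chang's bound \cite{CHANG} on factorizations in generalized arithmetic progressions. Theorem \ref{mainthm} now also follows from the much stronger bound $O(n^{4/3-c})$ for all unit distances, proved by OpenAI \cite{OAI} and simplified by Solymosi \cite{SOL2}. Both of those arguments are long, and rest on heights and the product formula in number fields.

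Our proof keeps polynomial partitioning and B\'ezout's theorem. Its only other input is the fact that a bounded complex algebraic set is finite. We look for no global structure in $P$. Instead we reduce to a configuration of bounded size, and rule that out directly.

Several of the ideas have precedents. Cell decompositions are used to localize nearly extremal configurations in \cite{SOL1,KS,CS}, and exchanging points and curves between two decompositions is a familiar device in incidence geometry. The papers \cite{OAI,SOL2} also treat $u$ and $\bar u=1/u$ as separate coordinates, and divide the edges according to which of the two is small. The compactness step in Claim \ref{split} is adapted from Haagerup \cite[Lemma 3.4]{HAA}. Claim \ref{count} uses an energy increment, as in the proof of Szemer\'edi's regularity lemma. The principle behind it, that repeated splitting along linear functionals forces additive growth, appears in \cite{BC,MRSZ}.

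\section{Preliminaries}\label{prelim}

From now on, all constants implied by $O(\cdot)$ are absolute, and logarithms are natural. We identify $\R^2$ with $\C$, and write $\Gamma_b$ for the unit circle centered at $b$. An \emph{arc} is any nonempty connected subset of a circle, possibly a single point. Thus $k$ points cut a circle into at most $2k+1$ arcs.

We quote two standard results. The first is in \cite[Theorem 14.3.1]{RUD}.

\begin{theorem}\label{bounded}
If the common zero set of a family of polynomials on $\C^m$ is bounded, then it is finite.
\end{theorem}

The second is polynomial partitioning \cite[Theorem 4.1]{GK}. Here $Z(F)$ is the real zero set of $F$.

\begin{theorem}[Guth--Katz]\label{polypart}
For every finite $A\subset\R^2$ and every $t\ge1$, there is a nonzero real polynomial $F$ of degree $O(\sqrt{|A|/t})$ such that each connected component of $\R^2\setminus Z(F)$ contains at most $t$ points of $A$.
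\end{theorem}

We will use it in the following form.

\begin{cor}\label{arcs}
Let $A,B\subset\R^2$ be finite and let $t\ge1$. One can partition $A$ into parts of size at most $t$, and cut the circles $\Gamma_b$, $b\in B$, into a total of
\[
O\bigl(|A|+|B|+|B|\sqrt{|A|/t}\bigr)
\]
arcs, so that each arc meets at most one part.
\end{cor}

\begin{proof}
Take $F$ from Theorem \ref{polypart}, and let $d$ be its degree. The points of $A$ in each component form a part, and each point of $A\cap Z(F)$ is a part by itself. By B\'ezout's theorem, a circle not contained in $Z(F)$ meets it in at most $2d$ points; cut it at these points. At most $d/2$ circles are contained in $Z(F)$; cut them at all their points of $A$. Each of them shares at most $d$ points with the others, so this takes at most $|A|+d^2=O(|A|)$ cuts.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

\begin{defn}
Let $V\subset\C$ be finite and nonempty, and let $\delta>0$. A vector $u$ is \emph{$\delta$-popular in $V$} if $p+u\in V$ for at least $\delta|V|$ points $p\in V$. For $S\subset V-V$, a function $\phi:V\to\C$ is \emph{$S$-linear}, with \emph{slopes} $(z_u)_{u\in S}$, if
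\[
\phi(p+u)-\phi(p)=z_u\qquad\text{whenever } u\in S\text{ and } p,\,p+u\in V.
\]
We say that $S$ \emph{splits over $V$} if some real-valued $S$-linear function has at least $|S|/3$ zero slopes and at least $|S|/6$ positive slopes.
\end{defn}

The proof has three steps. By partitioning twice, we turn a counterexample into a set of at most $2L^4$ points with about $L$ popular unit vectors, all in an arbitrarily short arc. Next we show that when the arc is short enough, every set of two or more of these vectors splits. Finally, we show that so much splitting requires on the order of $L^5$ points.

\begin{proof}[Proof of Theorem \ref{mainthm}]
If the theorem fails, then there are $c>0$ and $C\ge1$ such that, for arbitrarily large $n$, some $P$ and $D$ satisfy
\[
|P|=n,\qquad |D|\le Cn^{1/3},\qquad |E|\ge cn^{4/3},
\]
where $E=\{(p,q)\in P\times P:q-p\in D\}$.

\begin{claim}\label{local}
There is $\delta>0$ with the following property. For every positive integer $L$ and every $\eta>0$, some set $V$ with $1\le|V|\le2L^4$ has at least $\delta L$ unit vectors that are $\delta$-popular in $V$ and lie in one arc of length at most $\eta$.
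\end{claim}

\begin{proof}
Put $s=Cn^{1/3}/L$, and take $n$ so large that $s\ge\max(1,1/\eta)$. Then
\[
|D|\le sL,\qquad n\le s^3L^3,\qquad |E|\ge (c/C)\,nsL.
\]
Cut $\Gamma_0$ into $O(s)$ arcs, called \emph{blocks}, each of length at most $1/s$ and containing at most $L$ vectors of $D$.

In the first round, apply Corollary \ref{arcs} with $A=B=P$ and $t=sL^3$. This partitions $P$ into parts $Q$ of size at most $sL^3$, using $O(ns)$ arcs. Let $B_Q$ be the set of $q\in P$ for which $\Gamma_q$ meets $Q$. Each arc meets at most one part, so $\sum_Q|B_Q|=O(ns)$.

In the second round, for each $Q$, apply Corollary \ref{arcs} with $A=B_Q$, $B=Q$ and $t=L^3$. This partitions $B_Q$ into parts $R$ of size at most $L^3$. Since
\[
|Q|\sqrt{|B_Q|/L^3}\le\sqrt{s|Q|\,|B_Q|}\le s|Q|+|B_Q|,
\]
the second round also uses $O(ns)$ arcs in total.

Give $(p,q)\in E$ the \emph{type} $\tau=(Q,R,I)$, where $Q$ is the part of $P$ containing $p$, $R$ is the part of $B_Q$ containing $q$, and $I$ is the block containing $q-p$. Let $E_\tau$ be the set of pairs of type $\tau$, and $V_\tau$ the set of points occurring in them. For fixed $q$, the type is determined by $I$ and the first-round arc of $\Gamma_q$ containing $p$. For fixed $p$, it is determined by $I$ and the second-round arc of $\Gamma_p$ containing $q$. Overlaying two partitions of a circle into $a$ and $b$ arcs gives at most $a+b$ pieces, so the blocks add only $O(s)$ possibilities on each circle. Hence
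\[
\sum_\tau|V_\tau|\le C_0ns
\]
for an absolute constant $C_0$.

Put $\delta=c/(2CC_0)$. Since $\sum_\tau|E_\tau|\ge(c/C)nsL$, some $\tau=(Q,R,I)$ has $|E_\tau|\ge2\delta L|V_\tau|>0$. The set $V=V_\tau$ lies in $R\cup(R-(D\cap I))$, so $|V|\le2L^4$. The vectors of $D\cap I$ that are not $\delta$-popular in $V$ account for at most $\delta L|V|$ pairs of $E_\tau$, and each of the others accounts for at most $|V|$. So at least $\delta L$ vectors of $D\cap I$ are $\delta$-popular.
\end{proof}

The next two claims make no reference to $P$ or $D$.

\begin{claim}\label{split}
For every $N$ there is $\eta(N)>0$ with the following property. If $|V|\le N$, and $S\subset V-V$ consists of two or more unit vectors in an arc of length at most $\eta(N)$, then $S$ splits over $V$.
\end{claim}

\begin{proof}
Write $S=\{u_1,\dots,u_k\}$, so that $2\le k\le N^2$. The slope vectors of the $S$-linear functions form a linear subspace $W\subset\C^k$. The functions $p\mapsto p$ and $p\mapsto\bar p$ show that
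\begin{equation}\label{recip}
(u_1,\dots,u_k)\in W\qquad\text{and}\qquad(1/u_1,\dots,1/u_k)\in W.
\end{equation}

Among the vectors of $W$ with at least $k/3$ zero coordinates (the zero vector is one), choose $y$ with the fewest. Renumber so that its zero coordinates are the first $\ell$. If $\ell\le2k/3$, then $S$ splits. Indeed, multiply a function with slopes $y$ by a complex number so that every nonzero slope has nonzero real part, take the real part, and change sign if necessary.

Suppose instead that $\ell>2k/3$, so that $\ell\ge2$. Let $W'\subset\C^\ell$ be the projection of $W$ to the first $\ell$ coordinates. A nonzero vector of $W'$ has fewer than $\ell/2$ zeros. Otherwise, adding to $y$ a small nonzero multiple of one of its preimages in $W$ would leave fewer than $\ell$, but at least $\ell/2>k/3$, zeros. Thus any two nonzero $z,w\in W'$ have $z_jw_j\ne0$ for some $j$. By compactness of the unit sphere of $W'$, there is $\kappa>0$ such that
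\[
\max_j|z_jw_j|\ge\kappa\|z\|_\infty\|w\|_\infty\qquad\text{for all }z,w\in W'.
\]
On the algebraic set
\[
X=\{(z,w)\in W'\times W':\ z_1=1,\ z_1w_1=\dots=z_\ell w_\ell=1\},
\]
both norms are at least $1$, and hence both are at most $1/\kappa$. By Theorem \ref{bounded}, $X$ is finite. By \eqref{recip}, it contains the point with $z_j=u_j/u_1$ and $w_j=u_1/u_j$.

Number the points of $V$ as $p_1,p_2,\dots$. Then $X$ is determined by $k$, $\ell$ and the list of triples $(a,b,j)$ with $p_b-p_a=u_j$. For given $N$ there are only finitely many such data. So $u_2/u_1$ belongs to a finite subset of $\C\setminus\{1\}$ that depends only on $N$. As $|u_2/u_1-1|\le\eta(N)$, this is impossible if $\eta(N)$ is small enough.
\end{proof}

\begin{claim}\label{count}
For every $\delta>0$ there is $K(\delta)$ with the following property. If $U$ is a nonempty set of vectors that are $\delta$-popular in $V$, and every $S\subset U$ with $|S|\ge2$ splits over $V$, then $|U|^5\le K(\delta)|V|$.
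\end{claim}

\begin{proof}
Put $\gamma=(\delta/2)e^{-36/\delta}$ and $\lambda=(13/\gamma)^2$; we show that $K(\delta)=e^\lambda$ works. Write $\E$ for the average over $p\in V$. For real functions on $V$, let $\langle f,g\rangle=\E fg$ and $\|f\|^2=\E f^2$.

For $u\in U$, define $h_u:V\to[-1,1]$ by $h_u(p)=1_V(p-u)-1_V(p+u)$. For every $\psi:V\to\R$ we have
\begin{equation}\label{parts}
\langle h_u,\psi\rangle=\frac1{|V|}\sum_{p:\ p,\,p+u\in V}\bigl(\psi(p+u)-\psi(p)\bigr).
\end{equation}
For nonempty $S\subset U$, let $h_S$ be the average of $h_u$ over $u\in S$. Join two points of $V$ if they differ by a vector of $S$, and let $[p]_S$ be the connected component of $p$ in this graph. Choose a nonempty $S\subset U$ that maximizes
\[
\Phi(S)=5\log|S|+\lambda\|h_S\|^2-H(S),\qquad\text{where } H(S)=\E\log|[p]_S|.
\]
If $|S|=1$, then $5\log|U|-\log|V|\le\Phi(U)\le\Phi(S)\le\lambda$, as required.

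Suppose that $|S|\ge2$, and let $\phi$ be a function showing that $S$ splits. Partition $S$ into $S_0,S_+,S_-$ according to the sign of the slope, omitting $S_-$ if it is empty. Put $\alpha_j=|S_j|/|S|$, so that $\alpha_0\ge1/3$, $\alpha_+\ge1/6$ and $h_S=\sum_j\alpha_jh_{S_j}$. Maximality gives $\sum_j\alpha_j\Phi(S_j)\le\Phi(S)$, which rearranges to
\[
\lambda\sum_j\alpha_j\|h_{S_j}-h_S\|^2+\sum_j\alpha_j\bigl(H(S)-H(S_j)\bigr)
\le5\sum_j\alpha_j\log\frac1{\alpha_j}\le5\log3<6.
\]
Every term on the left is nonnegative. So $h_{S_0}$ and $h_{S_+}$ are both within $6/\sqrt\lambda$ of $h_S$, and we obtain
\begin{equation}\label{stable}
\|h_{S_+}-h_{S_0}\|\le12/\sqrt\lambda<\gamma,\qquad H(S)-H(S_0)\le18.
\end{equation}

Define $\theta,\psi:V\to(0,1]$ by
\[
\theta(p)=\frac{|[p]_{S_0}|}{|[p]_S|},\qquad
\psi(p)=\frac{|\{q\in[p]_S:\phi(q)\le\phi(p)\}|}{|[p]_S|}.
\]
The second inequality in \eqref{stable} says that $\E\log(1/\theta)\le18$. By Markov's inequality, $\theta\ge e^{-36/\delta}$ at all but at most $\delta|V|/2$ points.

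Let $u\in S$ and $p,p+u\in V$, so that $[p+u]_S=[p]_S$. If $u\in S_0$, then $\psi(p+u)=\psi(p)$. If $u\in S_+$, then $\phi$ takes the constant value $\phi(p+u)>\phi(p)$ on $[p+u]_{S_0}$, and therefore
\[
\psi(p+u)-\psi(p)\ge\theta(p+u).
\]
By popularity, the sum in \eqref{parts} has at least $\delta|V|$ terms. For $u\in S_0$ they all vanish. For $u\in S_+$ they are all positive, and at least $\delta|V|/2$ of them are at least $e^{-36/\delta}$. Averaging over $u$ gives $\langle h_{S_+}-h_{S_0},\psi\rangle\ge\gamma$. Since $\|\psi\|\le1$, this contradicts \eqref{stable}.
\end{proof}

Now take $\delta$ from Claim \ref{local}, choose an integer $L>2K(\delta)/\delta^5$, and let $\eta=\eta(2L^4)$. Claim \ref{local} gives a set $V$ with $|V|\le2L^4$ and a set $U$ of at least $\delta L$ unit vectors, all $\delta$-popular in $V$ and lying in an arc of length at most $\eta$. By Claims \ref{split} and \ref{count}, $(\delta L)^5\le2K(\delta)L^4$. This contradicts the choice of $L$.
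\end{proof}

\section{Concluding Remarks}

Theorem \ref{mainthm} is false if the circle is replaced by a parabola: the vectors $(j,j^2)$ with $1\le j\le m/2$ are all $\frac14$-popular in the grid $\{1,\dots,m\}\times\{1,\dots,m^2\}$. Any proof must therefore tell the two curves apart. Ours does so only in \eqref{recip}, through the fact that inversion on the unit circle is the restriction of an additive map.

As in \cite{CS}, we give no explicit rate in the $o(n^{4/3})$; that would require a lower bound for $\eta(N)$. The bound on $|D|$ is what makes individual vectors popular in Claim \ref{local}, so the argument does not recover the unrestricted results of \cite{OAI,SOL2}.

\end{document}
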